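\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\La}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
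\DeclareMathOperator{\im}{im}

\title{Equations and syzygies of matrices with a large eigenspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a subspace of a vector space $V$ in characteristic $0$. We study the variety of operators on $V$ having an eigenspace that meets $L$ in dimension at least $r$. For all $L$ and $V$ and all $r > \frac12 \dim L$, we determine every term of its equivariant minimal free resolution. For $r<\dim L$ these varieties are neither normal nor Cohen--Macaulay. They are the general projections of determinantal varieties from a point, in the whole range where the projection is injective, and for $L = V$ they are closures of sheets in $\gl(V)$. The proof compares the Lascoux resolutions of two consecutive determinantal rings by means of a derivation, and rests on a maximal rank theorem for their first linear strands.
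\end{abstract}

\section*{Introduction.}

The geometric approach to syzygies \cite{weyman} resolves the normalization of a variety. When the variety is not normal, even its equations are usually out of reach. Sam \cite{sam} proposed the Kalman varieties of Ottaviani and Sturmfels \cite{os} as a place to learn how to overcome this, with the non-normal varieties of Lie theory as the eventual goal. The Kalman variety of $L \subset V$ consists of the operators with an eigenvector in $L$. Sam found its minimal free resolution for $\dim L = 2$ and its equations for $\dim L = 3$. Huang \cite{huang} then found the equations for all $L$ in characteristic $0$, by proving an exact sequence that Sam had conjectured.

In this article we obtain the entire minimal free resolution for a three-parameter family of non-normal varieties, which includes a two-parameter family from Lie theory. Put $n = \dim V$ and $d = \dim L$, allowing $L = V$, and write $d = p + r$. Consider
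\[
\{ \phi \in \End(V) \mid \dim (L \cap \ker(\phi - \lambda)) \ge r \text{ for some scalar } \lambda \}.
\]
For $r = 1$ this is the Kalman variety. For $L = V$ it consists of the matrices of the form scalar plus rank at most $p$, and it is the closure of the sheet attached to the Levi subalgebra $\gl_r \times \gl_1^p$. In general it is, up to an affine factor, the projection of the variety of $n \times d$ matrices of rank at most $p$ from a point of maximal rank.

Let $\cO$ be the coordinate ring of this projection and let $M_p$ be that of the determinantal variety. For $p \ge 1$, we show that differentiation towards the center gives an exact sequence
\[
0 \to \cO \to M_p \to M_{p-1}(-1) \to 0
\]
if and only if $r > p$ (Theorem~\ref{thm:seq}). The main result, Theorem~\ref{thm:res}, lists all terms of the minimal free resolution of $\cO$ in that range. In particular, the ideal is generated by linear combinations of minors of size $p+1$ when $r \ge p+2$, and two further families of determinants of Kalman type are needed when $r = p+1$. The regularity of $\cO$ is $rp$, and its projective dimension exceeds the codimension by $n-p+r$ (Corollary~\ref{cor:eqn}). We do not find the resolution for $r \le p$, where an operator can have two eigenspaces of the required size.

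The difficulty is to determine all cancellations in the mapping cone. We show that the nontrivial representations of $\GL(L)$ cancel only between the first linear strands, and that there the comparison map has maximal rank (Theorem~\ref{thm:maxrank}). The invariants cancel across the higher strands as well, and we control them with Chern--Simons forms.

The plan of resolving a non-normal ring by normal ones and taking mapping cones is that of \cite{sam}. Our exact sequence is modeled on Weyman's treatment of binary forms with a root of high multiplicity \cite{strata}. Theorem~\ref{thm:maxrank} plays the role of the vanishing theorem of \cite{afprw} for the tangent developable of a rational normal curve, although the proof is different. For $p = 1$ our varieties are isomorphic projections of Segre varieties, and the results of Ahn--Kwak \cite{ak} and Park \cite{park} on projections bound the degrees of their first few syzygies. Equations for symmetric or Hermitian matrices with multiple eigenvalues have been studied in low degrees and small sizes by Domokos \cite{domokos} and Weinstein \cite{weinstein}. For $p \ge 2$ we know of no earlier description of the ideals considered here.

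Section~\ref{sec:prelim} fixes notation and collects what we need about the Lascoux resolution. Section~\ref{sec:normal} resolves the normalizations. The main results are stated and proved in Section~\ref{sec:main}.

\section{Preliminaries.} \label{sec:prelim}

\subsection{The varieties.}

Let $K$ be an algebraically closed field of characteristic $0$. Choose a complement of $L$ in $V$, so that
\[
U := V^* = L^* \oplus W, \qquad W = (V/L)^*,
\]
and set $G = \GL(L) \times \GL(W)$. For a $G$-module $B$ we write $B = B^\inv \oplus \ol{B}$, where $B^\inv$ consists of the $\GL(L)$-invariants and $\ol{B}$ is the sum of the other $\GL(L)$-isotypic components. For a partition $\nu$ with $\ell(\nu)$ nonzero parts, the {\bf $\nu$-part} of $B$ is $\Hom_{\GL(W)}(\Sc_\nu W, B)$, where $\Sc_\nu$ is the Schur functor.

Let $A = \Sym(U \otimes L)$ be the coordinate ring of $\Hom(L,V)$. Let $I_k \subset A$ be the ideal of $k \times k$ minors of the generic matrix $X$. For $0 \le p < d$, set $r = d-p$ and $M_p = A/I_{p+1}$. This is a normal Cohen--Macaulay domain of codimension $r(n-p)$ \cite[\S 6.1]{weyman}.

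The inclusion $q \colon L \to V$ is a linear form on $U \otimes L$. Let $E$ be its kernel, so that $R = \Sym(E)$ is the coordinate ring of $\Hom(L,V)/Kq$. If $t \in U \otimes L$ is the invariant with $q(t) = 1$, then $A = R[t]$, and the derivative in the direction $q$ is $\partial = \partial/\partial t$. Define
\[
\cO = R/(R \cap I_{p+1}), \qquad \cY_{p,d,n} = \operatorname{Spec} \cO.
\]
A principal minor of size $p+1$ is monic in $t$, so $M_p$ is finite over $R$ and $M_p/EM_p = K[t]/(t^{p+1})$. The variety of the introduction is the preimage of $\cY_{p,d,n}$ under the linear surjection $\End(V) \to \Hom(L,V)/Kq$, so the two have the same syzygies. If $d > 2p$, two matrices of rank at most $p$ cannot differ by a nonzero multiple of $q$. In that case $M_p$ is the normalization of $\cO$.

\subsection{Koszul complexes.}

We regard $\Omega = \La^\bullet(U \otimes L) \otimes A$ as the algebra of differential forms on $\Hom(L,V)$. An element of $\La^i(U \otimes L) \otimes A_k$ has homological degree $i$ and {\bf degree} $i+k$, and lies in {\bf row} $k$. Let $\delta$ be the Koszul differential and $\nabla$ the de Rham differential. For $u \in \Hom(L,V)$, let $\iota_u$ be contraction with the constant vector field $u$, and let $\partial_u$ be the derivative of the coefficients along $u$. Then
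\begin{align} \label{eqn:cartan}
\delta\nabla + \nabla\delta = \deg, \qquad \iota_u \nabla + \nabla \iota_u = \partial_u, \qquad \iota_u \delta + \delta \iota_u = 0, \qquad \partial_u \delta - \delta \partial_u = \iota_u.
\end{align}
Both $\nabla$ and $\partial_u$ send $I_{k+1}\Omega$ into $I_k \Omega$. We abbreviate $\iota = \iota_q$. Its kernel and its image are both $\La^\bullet E \otimes A$. Set
\begin{align*}
T_{p,i} &= \Tor_i^A(M_p,K) = \mathrm{H}_i(\Omega/I_{p+1}\Omega, \delta), &
N_{p,i} &= \Tor_i^R(M_p,K) = \mathrm{H}_i(\La^\bullet E \otimes M_p, \delta).
\end{align*}
Their sums over $i$ are algebras $T_p$ and $N_p$, and $t^{p+1} N_p = 0$. The sequence of complexes
\[
0 \to \La^\bullet E \otimes M_p \to \Omega/I_{p+1}\Omega \xrightarrow{\ \iota\ } \La^\bullet E \otimes M_p \to 0
\]
is exact with connecting map $\pm t$. This is the mapping cone used in \cite{ak}. It gives exact sequences
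\begin{align} \label{eqn:cone}
0 \to N_{p,i}/tN_{p,i} \to T_{p,i} \to \ker(t \mid N_{p,i-1}) \to 0,
\end{align}
whose maps preserve rows. The composition $T_{p,i} \to N_{p,i-1} \to T_{p,i-1}$ is induced by $\iota$.

\subsection{The Lascoux resolution.}

By Lascoux's theorem \cite{lascoux}, \cite[Proposition 6.1.3]{weyman}, we have $T_{p,i} = \bigoplus_{s=0}^{r} T^s_{p,i}$. The {\bf strand} $T^s_p$ lies in row $sp$, and
\begin{align} \label{eqn:lascoux}
T^s_{p,i} = \bigoplus_{\substack{\ell(\alpha), \ell(\beta) \le s \\ s^2 + |\alpha| + |\beta| = i}} \Sc_{(s+\alpha_1, \dots, s+\alpha_s, s^p, \beta')} U \otimes \Sc_{(s+\beta_1, \dots, s+\beta_s, s^p, \alpha')} L.
\end{align}
Here a prime denotes the transpose. Both partitions have Durfee square of size $s$. For $p = 0$ this is the Cauchy decomposition of $\La^i(U \otimes L)$.

The scalars of $\GL(L)$ act on $\Omega$ through the degree in $W$, so invariants do not involve $W$. A summand of \eqref{eqn:lascoux} therefore contains an invariant exactly when $\alpha = \beta \subseteq s \times (r-s)$, and then only one up to scalar. Consequently
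\begin{align} \label{eqn:parity}
\dim T_p^\inv = 2^r, \qquad (T^s_{p,i})^\inv \ne 0 \implies i \equiv s \!\!\pmod 2 \ \text{ and } \ i \le s^2 + 2s(r-s).
\end{align}

For $p \ge 1$ the operator $\iota$ preserves each strand. For $p = 0$ it preserves the filtration by the subspaces $\bigoplus_{s' \le s} T_0^{s'}$, and we let it act on $T_0^s$ as on a subquotient.

\begin{lemma} \label{lem:exact}
The complex $(\ol{T}{}^s_p, \iota)$ is exact for all $p$ and $s$.
\end{lemma}

\begin{proof}
It suffices to find operators $Q_Y$ on $T^s_p$, for $Y \in \gl(L)$, such that $\iota Q_Y + Q_Y \iota$ is the action of $Y$. Then $\gl(L)$ acts trivially on the homology.

Suppose $p \ge 1$. By a theorem of Pragacz and Weyman \cite{pw}, reproved in \cite{super}, the operators $\iota_u$ and the action of $\gl(L) \times \gl(V)$, twisted by a character, extend to an action of the Lie superalgebra $\gl(L|V)$ on $T^s_p$. Let $Q_Y$ be the action of the odd element $V \to L \xrightarrow{Y} L$. Then $\iota Q_Y + Q_Y \iota$ acts as $Y + \gamma \tr Y$ for a constant $\gamma$. The strand contains nonzero invariants, and $\iota$ and $Q_{\mathrm{id}}$ kill them by the parity in \eqref{eqn:parity}. So $\gamma = 0$.

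Suppose $p = 0$. Take a basis of $V$ adapted to $L$ and its complement. Let $\theta_{ij}$ be the corresponding generators of $T_0 = \La^\bullet(U \otimes L)$ and let $\iota_{ij}$ be the dual contractions. For $a,b \le d$ put $Q_{ab} = \sum_{i,l} \theta_{ib}\theta_{al}\iota_{il}$. Then
\[
\iota Q_{ab} + Q_{ab}\iota = \sum_l \theta_{al}\iota_{bl} - \sum_i \theta_{ib}\iota_{ia}
\]
is the action of a matrix unit of $\gl(L)$. Moreover $2Q_{ab} = [C, \theta_{ab}]$, where $C = \sum \theta_{ij}\theta_{kl}\iota_{il}\iota_{kj}$. The operator $C$ is twice the sum of the transpositions of the factors $U$, so it acts on $\Sc_\lambda U \otimes \Sc_{\lambda'} L$ as twice the sum of the contents of $\lambda$. Hence $Q_{ab}$ never adds a box on the diagonal. It therefore preserves the filtration and acts on each $T_0^s$.
\end{proof}

Define $Z^s_{p,i} = \ker(\iota \mid \ol{T}{}^s_{p,i}) = \iota(\ol{T}{}^s_{p,i+1})$. As a $G$-module it is determined by \eqref{eqn:lascoux} and the following identity in the representation ring:
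\begin{align} \label{eqn:Z}
[Z^s_{p,i}] = \sum_{j \ge 0} (-1)^j [\ol{T}{}^s_{p,i-j}].
\end{align}

\subsection{Hooks.}

Write $\bH_{a,l} = \Sc_{(a+1,1^l)}$, and let this be $0$ if $a<0$ or $l<0$. For $l \ge 1$ we have $\rS^a \otimes \La^l = \bH_{a,l-1} \oplus \bH_{a-1,l}$. We call the Pieri maps $\bH_{a,l}U \to \bH_{a,l-1}U \otimes U$ and $\bH_{a,l}U \to \bH_{a-1,l}U \otimes U$ the {\bf leg map} and the {\bf arm map}. They are unique up to scalar. The first strand is
\[
T^1_{p,i} = \bigoplus_{a+b = i-1} T_p(a,b), \qquad T_p(a,b) = \bH_{a,p+b}U \otimes \bH_{b,p+a}L.
\]
Applying the leg map to the first factor and the arm map to the second, and pairing the two resulting vectors by $q$, gives the {\bf leg--arm contraction}. The other contractions are named in the same way. We will also use that $\delta$ identifies row $p$ of $T_{p,i+1}$ with the space of cycles in $\La^i(U \otimes L) \otimes (I_{p+1})_{p+1}$, for $i \ge 0$.

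\begin{lemma} \label{lem:iota}
For $a+b \ge 1$, the restriction of $\iota$ to $T_p(a,b)$ is a nonzero multiple of the leg--arm contraction to $T_p(a,b-1)$ plus a nonzero multiple of the arm--leg contraction to $T_p(a-1,b)$.
\end{lemma}

\begin{proof}
Assume $T_p(a,b) \ne 0$. The operators $\iota_u$ form a $\GL(U) \times \GL(L)$-equivariant map $T^1_{p,i} \to T^1_{p,i-1} \otimes U \otimes L$, which is injective for $i \ge 2$ by the description in terms of cycles. By Pieri's rule it has only the two stated components on $T_p(a,b)$, and at least one is nonzero. This settles the cases $a = 0$ and $b = 0$.

Let $a,b \ge 1$, and consider the two paths from $T_p(a,b)$ to $T_p(a-1,b-1) \otimes \rS^2U \otimes \rS^2L$. Their sum is zero because the $\iota_u$ anticommute. The composition of an arm map and a leg map, in either order, has a nonzero component in $\rS^2$. Indeed, the two boxes lie in different columns, so in Young's seminormal form the transposition of their entries does not act on the corresponding vector by $-1$. By induction on $a+b$, the second step of each path has a nonzero coefficient. So if one of the first steps had coefficient zero, both would.
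\end{proof}

\begin{lemma} \label{lem:lefschetz}
For $l,m \ge 1$, consider the leg--leg contraction
\[
\bH_{a,l}U \otimes \La^m L \to \bH_{a,l-1}U \otimes \La^{m-1}L.
\]
Its $\nu$-part is surjective if $l+m \le d + \ell(\nu)$, and injective if $l+m > d+\ell(\nu)$.
\end{lemma}

\begin{proof}
The contraction $\La^k L^* \otimes \La^m L \to \La^{k-1}L^* \otimes \La^{m-1}L$ is the lowering operator of the Lefschetz $\mathfrak{sl}_2$ acting on $\La^\bullet(L^* \oplus L)$, and its source has weight $k+m-d$. So it is surjective for $k+m \le d+1$ and injective for $k+m \ge d+1$.

Let $\kappa$ be the Koszul differential of $\rS^\bullet U \otimes \La^\bullet U$. Then $\bH_{a,l}U$ is the image of $\kappa \colon \rS^aU \otimes \La^{l+1}U \to \rS^{a+1}U \otimes \La^lU$. The leg map is induced by the contractions of the exterior factor, which anticommute with $\kappa$.

If $\nu$ is empty we may take $U = L^*$. Presenting the hook as a quotient ($k = l+1$) gives surjectivity, and presenting it as a subspace ($k = l$) gives injectivity.

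If $\nu$ is not empty, we may assume that $\nu$ is a hook and $\Sc_\nu W \ne 0$. The $\nu$-part of $\rS^\bullet W \otimes \La^\bullet W$ then has a basis $e, \kappa e$, with $e$ of exterior degree $\ell(\nu)$. Every cycle in the $\nu$-part of $\rS^\bullet U \otimes \La^\bullet U$ is $\kappa(x \otimes e)$ for a unique $x \in \rS^\bullet L^* \otimes \La^\bullet L^*$. So the $\nu$-part of $\bH_{a,l}U$ is $\rS^{a+1-\nu_1}L^* \otimes \La^k L^*$ with $k = l+1-\ell(\nu)$. Up to sign our map is the contraction of the exterior factors, and the result follows.
\end{proof}

\section{Normalizations.} \label{sec:normal}

In this section we compute $N_p$, that is, the terms of the minimal free resolution of $M_p$ over $R$. We only assume $0 \le p < d$.

\begin{proposition} \label{prop:nontrivial}
The map $\ol{N}_p \to \ol{T}_p$ is injective with image $\ker \iota$. In particular, $\ol{N}_{p,i} \cong \bigoplus_{s \ge 1} Z^s_{p,i}$.
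\end{proposition}

\begin{proof}
The image of $\ol{N}_p$ lies between $\im \iota$ and $\ker \iota$, and these agree by Lemma~\ref{lem:exact}. By \eqref{eqn:cone} this means that $\ol{N}_p = \ker t + t\ol{N}_p$. So $t\ol{N}_p = t^2\ol{N}_p$, which forces $t\ol{N}_p = 0$. Now use \eqref{eqn:cone} again. For $p = 0$ the $Z^s_{0,i}$ are the quotients of a filtration of $\ker \iota$, whose first step is $Z^1_{0,i}$.
\end{proof}

Invariants do not involve $W$, so for the rest of the section we take $V = L$. Let $\theta = \nabla X$, a square matrix of $1$-forms with $\delta\theta = X$. Let $P_j$ be the symmetric multilinear form with $P_j(Y, \dots, Y) = e_j(Y) := \tr \La^j Y$. In its arguments, $Y^{[k]}$ stands for $k$ copies of $Y$. By Laplace expansion, $P_j(X^{[k]}, \dots)$ has coefficients in $I_k$. For $0 \le m \le r-1$, put
\[
\tau_m = P_{p+1+m}(\theta, X^{[p]}, (\theta^2)^{[m]}).
\]

\begin{proposition} \label{prop:Tinv}
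The forms $\tau_0, \dots, \tau_{r-1}$ are cycles modulo $I_{p+1}$, and $T_p^\inv$ is the exterior algebra on their classes.
\end{proposition}

\begin{proof}
We use the Weil algebra of $\gl(L)$, in the manner of Cartan \cite{ghv}. It is $\Omega$ with the differential
\[
\tilde\delta \theta = X - \theta^2, \qquad \tilde\delta X = X\theta - \theta X.
\]
Thus $\tilde\delta$ is the sum of $\delta$, which raises the row by $1$, and the Chevalley--Eilenberg differential, which preserves rows. It preserves $I_{p+1}\Omega$. It raises weight by $1$ if we give $\theta$ weight $1$ and $X$ weight $2$. The Chern--Simons form \cite{cs}
\[
\sigma_j = j \int_0^1 P_j\big(\theta, (yX + (y^2-y)\theta^2)^{[j-1]}\big)\, dy
\]
is invariant, has weight $2j-1$, and satisfies $\tilde\delta \sigma_j = e_j(X)$. Its component in row $k \le j-1$ is a nonzero multiple of $P_j(\theta, X^{[k]}, (\theta^2)^{[j-1-k]})$. The components in row $0$ are nonzero multiples of $\tr \theta^{2j-1}$, and these freely generate the exterior algebra $\mathrm{H}^\bullet(\gl(L), K)$. Since $\mathrm{H}^\bullet(\gl(L), M_p) = \mathrm{H}^\bullet(\gl(L),K) \otimes M_p^\inv$, filtering by rows shows that
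\[
\La^\bullet(\sigma_1, \dots, \sigma_d) \otimes M_p^\inv \to (\Omega/I_{p+1}\Omega)^\inv
\]
is a quasi-isomorphism for $\tilde\delta$. Now $M_p^\inv$ is the polynomial ring on $e_1, \dots, e_p$, and the other $e_j$ vanish in it. Hence $\sigma = \sigma_{p+1} \cdots \sigma_d$ is a $\tilde\delta$-cycle modulo $I_{p+1}$ and is not a $\tilde\delta$-boundary. Its weight is $d^2-p^2 = r(2d-r)$.

Modulo $I_{p+1}$, the form $\sigma_{p+1+m}$ has no components beyond row $p$, and its component in row $p$ is a nonzero multiple of $\tau_m$. So $\tau_m$ is a $\delta$-cycle, and the component of $\sigma$ in row $rp$ is a nonzero multiple of $\tau_0 \cdots \tau_{r-1}$.

Suppose that this product is a $\delta$-boundary. Subtracting a $\tilde\delta$-boundary from $\sigma$, we get an invariant $\tilde\delta$-cycle supported in rows less than $rp$. Its component in the largest row is a $\delta$-cycle. By \eqref{eqn:parity}, an invariant in $T^s_p$ with $s<r$ has weight at most
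\[
s^2 + 2s(r-s) + 2sp = s(2d-s) < r(2d-r).
\]
So this component is a $\delta$-boundary too. Repeating the argument shows that $\sigma$ is a $\tilde\delta$-boundary, which is a contradiction.

Thus $\tau_0 \cdots \tau_{r-1} \ne 0$ in $T_p$. The $\tau_m$ are odd, so their $2^r$ squarefree products are linearly independent. They span $T_p^\inv$ by \eqref{eqn:parity}.
\end{proof}

For $1 \le m \le r-1$, put
\[
\omega_{p,m} = P_{p+1+m}(X^{[p+1]}, (\theta^2)^{[m]}).
\]
Since $\iota(\theta^2) = 0$, this form lies in $\La^{2m}E \otimes I_{p+1}$. It is a cycle. Indeed, $\delta\omega_{p,m}$ is a multiple of $P_{p+1+m}(X^{[p+1]}, [X,\theta], (\theta^2)^{[m-1]})$, which vanishes because $P_{p+1+m}(X^{[p+2]}, (\theta^2)^{[m-1]})$ is invariant under $\operatorname{ad}\theta$ and $[\theta,\theta^2] = 0$. The complex $\La^\bullet E \otimes A$ is acyclic, so $\omega_{p,m}$ is the boundary of an invariant element. This element defines a class
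\[
\eta_{p,m} \in N_{p,2m+1}^\inv \quad \text{in row } p.
\]
From $\nabla \omega_{p,m} = (p+1)\tau_m$ and \eqref{eqn:cartan}, we see that $\delta\tau_m$ is a nonzero multiple of $\omega_{p,m}$. So the image of $\eta_{p,m}$ in $T_p$ is a nonzero multiple of $\tau_m$.

\begin{proposition} \label{prop:Ninv}
$N_p^\inv = K[t]/(t^{p+1}) \otimes \La^\bullet(\eta_{p,1}, \dots, \eta_{p,r-1})$.
\end{proposition}

\begin{proof}
Write $N_p^\inv$ as a direct sum of cyclic $K[t]$-modules with homogeneous generators. By \eqref{eqn:cone} and \eqref{eqn:parity} there are $2^{r-1}$ summands. By Proposition~\ref{prop:Tinv}, the $2^{r-1}$ squarefree products of the $\eta_{p,m}$ are independent modulo $t$, so they generate. It remains to show that each summand has length $p+1$.

This is clear if $p = 0$, so let $p \ge 1$. A summand of length $e \le p+1$ generated in row $k$ contributes classes to $T_p^\inv$ in rows $k$ and $k+e-1$. Both rows are multiples of $p$, so $e = 1$ or $e = p+1$. If $e = 1$, then $\iota$ maps the second class to the first within one strand. This contradicts the parity in \eqref{eqn:parity}.
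\end{proof}

\section{Equations and syzygies.} \label{sec:main}

From now on $1 \le p < d$. The derivation $\partial$ induces a surjective $R$-linear map $M_p \to M_{p-1}(-1)$.

\begin{theorem} \label{thm:seq}
The sequence
\[
0 \to \cO \to M_p \xrightarrow{\ \partial\ } M_{p-1}(-1) \to 0
\]
is exact if and only if $d > 2p$.
\end{theorem}

Recall that the modules $Z^s_{p,i}$ are given by \eqref{eqn:lascoux} and \eqref{eqn:Z}. In the representation ring of $G$, write
\[
[Z^1_{p,i}] - [Z^1_{p-1,i}] = \Delta_i^+ - \Delta_i^-,
\]
where $\Delta_i^+$ is the sum of the terms involving an $\Sc_\nu W$ with $i \le d-2p+\ell(\nu)$. We will see that $\Delta_i^+$ and $\Delta_i^-$ are actual representations. For a finite set $J$ of positive integers, put $w(J) = \sum_{m \in J}(2m+1)$.

\begin{theorem} \label{thm:res}
Suppose that $d > 2p$, and let $\bF_\bullet$ be the minimal free resolution of $\cO$ over $R$. Then $\bF_0 = R$. For $i \ge 1$, the module $\bF_i$ is $G$-equivariantly the direct sum of the following.
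\begin{enumerate}
\item[\rm (a)] $\Delta_i^+ \otimes R(-i-p)$ and $\Delta_{i+1}^- \otimes R(-i-p-1)$.
\item[\rm (b)] $Z^s_{p,i} \otimes R(-i-sp)$ for $2 \le s \le r$.
\item[\rm (c)] $Z^s_{p-1,i+1} \otimes R(-i-2-s(p-1))$ for $2 \le s \le r+1$.
\item[\rm (d)] One copy of $R(-i-|J|p-a)$ for each $J \subseteq \{1, \dots, r-1\}$ and $0 \le a \le p$ such that $w(J) = i$ and $a+|J| > p$.
\item[\rm (e)] One copy of $R(-i-2-|J|(p-1)-a)$ for each $J \subseteq \{1, \dots, r\}$ and $0 \le a \le p-1$ such that $w(J) = i+1$, and either $r \in J$ or $a < |J|-1$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:eqn}
Suppose that $d > 2p$.
\begin{enumerate}
\item[\rm (a)] If $d \ge 2p+2$, the ideal of $\cY_{p,d,n}$ is generated by the linear combinations of $(p+1) \times (p+1)$ minors that are killed by $\partial$. These form the kernel of the contraction
\[
\La^{p+1}U \otimes \La^{p+1}L \to \La^pU \otimes \La^pL.
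\]
\item[\rm (b)] If $d = 2p+1$, the remaining minimal generators have degree $p+2$ and form the module $\Sc_{(3,2^{p-1})}L \otimes \det L^*$ together with its dual. Let $\psi \in \End(L)$ be the square block of $X$. These two modules are spanned by the polynomials
\[
\det(v_1, \dots, v_p, \psi v_1, \dots, \psi v_p, \psi^2 v_1), \qquad v_1, \dots, v_p \in L,
\]
and by the same polynomials for the transpose of $\psi$.
\item[\rm (c)] The ring $\cO$ has codimension $r(n-p)-1$, projective dimension $(r+1)(n-p+1)-2$, and regularity $rp$. The non-normal locus of $\cY_{p,d,n}$ is $\cY_{p-1,d,n}$.
\end{enumerate}
\end{corollary}

All of this will follow once we know the kernel and cokernel of the induced map $\partial \colon N_p \to N_{p-1}$, which preserves homological degree and lowers the row by $1$. We compute them in the next three subsections, without assuming $d>2p$.

\subsection{The higher strands.}

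By \eqref{eqn:cartan}, $\partial_u$ is not a chain map on $\Omega$. We correct it so that it acts on the whole Lascoux resolution, where the larger group $\GL(U) \times \GL(L)$ is available. On forms of degree $D \ge 2$, define
\[
c_u = \partial_u + \frac{1}{D-1} \nabla \iota_u, \qquad c = c_q.
\]
The relations \eqref{eqn:cartan} give, in degree $D$,
\[
\delta c_u = \partial_u\delta - \iota_u + \iota_u - \frac{1}{D-1}\nabla\delta\iota_u = c_u\delta.
\]
So $c_u$ induces a map $T_{p,i} \to T_{p-1,i}$ for $i \ge 1$, lowering the row by $1$. On $\La^\bullet E \otimes A$ we have $c = \partial$. Under the embeddings of Proposition~\ref{prop:nontrivial}, the map $\partial \colon \ol{N}_p \to \ol{N}_{p-1}$ is therefore the restriction of $c$. In degree $D \ge 3$ we also have
\begin{align} \label{eqn:commute}
\iota c = \frac{D}{D-1}\, \partial\iota = \frac{D}{D-1}\, c\iota.
\end{align}

\begin{proposition} \label{prop:c}
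The map $c$ is zero on $T^s_p$ for $s \ge 2$. On $T_p(a,b)$ it is a nonzero multiple of the leg--leg contraction to $T_{p-1}(a,b)$.
\end{proposition}

\begin{proof}
The $c_u$ form a $\GL(U) \times \GL(L)$-equivariant map $T_{p,i} \to T_{p-1,i} \otimes U \otimes L$. By Pieri's rule, it removes one box from each partition in \eqref{eqn:lascoux}. Since $p \ge 1$, these partitions contain an $(s+1) \times s$ rectangle, so the size of the Durfee square does not change. Hence $T^s_p$ maps to $T^s_{p-1}$. The rows of these strands differ by $s$, so the map is zero unless $s = 1$. For $s=1$, the only possible target of $T_p(a,b)$ is $T_{p-1}(a,b)$, and the map is a multiple of the product of the leg maps.

To see that the multiple is nonzero, use $\delta$ to represent an element of $T^1_{p,i+1}$ by a cycle $z \in \La^i(U \otimes L) \otimes (I_{p+1})_{p+1}$. Its image is represented in the same way by $c_uz$. Let $x_j$ and $u_j$ be dual bases of $U \otimes L$ and $\Hom(L,V)$. Then $\sum_j x_j\partial_{u_j}z = (p+1)z$ and $\sum_j x_j\nabla\iota_{u_j}z = \nabla\delta z - iz = -iz$. So
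\[
\sum_j x_j c_{u_j} z = \Big(p+1 - \frac{i}{p+i}\Big) z,
\]
and some $c_{u_j}z$ is nonzero whenever $z$ is.
\end{proof}

\subsection{The first strand.}

\begin{theorem} \label{thm:maxrank}
The $\nu$-part of $\partial \colon Z^1_{p,i} \to Z^1_{p-1,i}$ is surjective if $i \le d-2p+\ell(\nu)$, and is injective otherwise.
\end{theorem}

\begin{proof}
We work throughout in the $\nu$-parts.

Suppose that $i > d-2p+\ell(\nu)$. Let $z = \sum_{a+b=i-1} z_{a,b}$ be a nonzero element of $T^1_{p,i}$ with $\iota z = 0$ and $cz = 0$, and choose $a$ maximal with $z_{a,b} \ne 0$. By Proposition~\ref{prop:c}, the leg--leg contraction kills $z_{a,b}$. Since $z_{a+1,b-1} = 0$, Lemma~\ref{lem:iota} shows that the leg--arm contraction kills it as well.

Put $l = p+b$ and $m = p+a$, and embed $\bH_{b,m}L$ in $\rS^bL \otimes \La^{m+1}L$. Removing a vector from the exterior factor gives a map
\[
\bH_{b,m}L \to \rS^bL \otimes \La^mL \otimes L = (\bH_{b,m-1}L \oplus \bH_{b-1,m}L) \otimes L,
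\]
whose components are multiples of the leg map and the arm map. Hence $z_{a,b}$ lies in the kernel of the contraction
\[
\bH_{a,l}U \otimes \La^{m+1}L \otimes \rS^bL \to \bH_{a,l-1}U \otimes \La^mL \otimes \rS^bL.
\]
This map is injective by Lemma~\ref{lem:lefschetz}, because $l+m+1 = 2p+i > d+\ell(\nu)$. This contradiction proves injectivity.

Now suppose that $i \le d-2p+\ell(\nu)$. We claim that
\begin{align} \label{eqn:span}
T^1_{p-1,i+1} = c(T^1_{p,i+1}) + \iota(T^1_{p-1,i+2}).
\end{align}
Let $a+b = i$, and again put $l = p+b$ and $m = p+a$. Then $l+m \le d+\ell(\nu)$. By Lemma~\ref{lem:lefschetz}, contraction followed by projection gives a surjection
\[
\bH_{a,l}U \otimes \La^mL \otimes \rS^{b+1}L \to \bH_{a,l-1}U \otimes \La^{m-1}L \otimes \rS^{b+1}L \to \bH_{a,l-1}U \otimes \bH_{b,m-1}L.
\]
Its target is $T_{p-1}(a,b)$. Its source is
\[
\bH_{a,l}U \otimes (\bH_{b,m}L \oplus \bH_{b+1,m-1}L) = T_p(a,b) \oplus T_{p-1}(a,b+1).
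\]
On the two summands it is a multiple of the leg--leg and of the leg--arm contraction, respectively. By Proposition~\ref{prop:c} and Lemma~\ref{lem:iota}, we conclude that
\[
T_{p-1}(a,b) \subseteq c(T_p(a,b)) + \iota(T_{p-1}(a,b+1)) + T_{p-1}(a-1,b+1).
\]
Induction on $a$ proves \eqref{eqn:span}. Now discard the invariants, apply $\iota$, and use \eqref{eqn:commute}:
\[
Z^1_{p-1,i} = \iota(\ol{T}{}^1_{p-1,i+1}) = \iota c(\ol{T}{}^1_{p,i+1}) = c\iota(\ol{T}{}^1_{p,i+1}) = \partial(Z^1_{p,i}). \qedhere
\]
\end{proof}

\subsection{The invariants.}

Write $\eta_{p,J} = \prod_{m \in J} \eta_{p,m}$, with the factors in increasing order.

\begin{proposition} \label{prop:dinv}
If $J \subseteq \{1, \dots, r-1\}$ and $a+|J| \ge 1$, then $\partial(t^a\eta_{p,J}) = \gamma\, t^{a+|J|-1}\eta_{p-1,J}$ for a nonzero scalar $\gamma$.
\end{proposition}

\begin{proof}
We may take $V = L$. From $\partial e_j = (d-j+1)e_{j-1}$ we get $jP_j(\mathrm{id}, -) = (d-j+1)P_{j-1}$. For $m \le r-1$ it follows that $\partial\omega_{p,m}$ is a nonzero multiple of $\omega_{p-1,m}$. So $\eta'_m := \partial\eta_{p,m}/\deg\eta_{p,m}$ is a nonzero multiple of $\eta_{p-1,m}$.

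Let $\pi \colon N_p \to N_{p-1}$ be the homomorphism induced by the quotient map $M_p \to M_{p-1}$. Then $\partial(xy) = \partial(x)\pi(y) + \pi(x)\partial(y)$. Let $\nabla_R$ be the de Rham differential of $\La^\bullet E \otimes R[t]$ relative to $K[t]$. It sends forms with coefficients in $I_{p+1}$ to forms with coefficients in $I_p$, and $\delta\nabla_R + \nabla_R\delta = \deg - t\partial$. Hence
\[
t\,\partial(x) = \deg(x)\,\pi(x)
\]
for homogeneous $x \in N_p$. In particular $\pi(\eta_{p,m}) = t\eta'_m$. The Leibniz rule now gives
\[
\partial(t^a\eta_{p,J}) = \Big(a + \sum_{m \in J}\deg\eta_{p,m}\Big)\, t^{a+|J|-1} \prod_{m \in J}\eta'_m. \qedhere
\]
\end{proof}

\subsection{Proofs of the main results.}

Let $\cO'$ be the kernel of $\partial \colon M_p \to M_{p-1}(-1)$. Then $\cO$ is the $R$-submodule of $\cO'$ generated by $1$. The long exact sequence of $\Tor$ gives an isomorphism of graded $G$-modules
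\begin{align} \label{eqn:les}
\Tor_i^R(\cO',K) \cong \ker\big(N_{p,i} \to N_{p-1,i}(-1)\big) \oplus \operatorname{coker}\big(N_{p,i+1} \to N_{p-1,i+1}(-1)\big).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
In homological degree $0$, the map is the derivative $K[t]/(t^{p+1}) \to K[t]/(t^p)$, whose kernel is $K$. By \eqref{eqn:les} and Nakayama's lemma, $\cO' = \cO$ if and only if $N_{p,1} \to N_{p-1,1}$ is surjective. By Propositions~\ref{prop:nontrivial} and~\ref{prop:Ninv}, this is the map $Z^1_{p,1} \to Z^1_{p-1,1}$. If $d>2p$, it is surjective by Theorem~\ref{thm:maxrank}. If $d \le 2p$ it is not, since the parts with $\nu$ empty have dimensions $\binom{d}{p+1}^2-1 < \binom{d}{p}^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Apply \eqref{eqn:les} with $\cO' = \cO$. By Propositions~\ref{prop:nontrivial} and~\ref{prop:c}, the map $\partial$ kills $Z^s_p$ for $s \ge 2$ and sends $Z^1_p$ into $Z^1_{p-1}$. This gives the terms (b) and (c). By Theorem~\ref{thm:maxrank}, the map $Z^1_{p,i} \to Z^1_{p-1,i}$ has kernel $\Delta_i^+$ and cokernel $\Delta_i^-$. This gives (a).

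For the invariants, use Proposition~\ref{prop:Ninv} for $p$ and for $p-1$, together with Proposition~\ref{prop:dinv}. The kernel has a basis consisting of $1$ and the $t^a\eta_{p,J}$ with $a \le p$ and $a+|J|>p$. The cokernel has a basis consisting of the $t^a\eta_{p-1,J}$ with $a \le p-1$ and $J \subseteq \{1,\dots,r\}$, such that $r \in J$ or $a<|J|-1$. These have homological degree $w(J)$ and give (d) and (e).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eqn}]
The strands with $s \ge 2$ begin in homological degree at least $4$, and $w(J) \ge 3$ for nonempty $J$. So
\[
\bF_1 = \Delta_1^+ \otimes R(-p-1) \ \oplus\ \Delta_2^- \otimes R(-p-2).
\]
The first summand corresponds to $R \cap (I_{p+1})_{p+1}$, which is the space described in (a). The second vanishes if $d \ge 2p+2$.

Let $d = 2p+1$. Then $\Delta_2^-$ does not involve $W$, so we may take $V = L$. In this case $T_{p,1} \cong T_{p-1,1}$. Hence $\Delta_1^+ = 0$ and $\Delta_2^- = [T^1_{p-1,2}] - [T^1_{p,2}]$. Pieri's rule gives
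\[
([T_{p-1}(0,1)] - [T_p(0,1)]) \cdot [\det L] = [\La^pL \otimes \Sc_{(2,1^{p-1})}L] - [\La^{p-1}L \otimes \Sc_{(2,1^p)}L] = [\Sc_{(3,2^{p-1})}L],
\]
and the summands indexed by $(1,0)$ are dual to those indexed by $(0,1)$. This identifies $\Delta_2^-$. Since $\Delta_1^+=0$, it is the whole space of equations of degree $p+2$ in $\psi$.

The determinants in (b) are not all zero, and column operations show that they lie in $R$. They vanish when $\psi$ has rank at most $p$, because their columns then span a space of dimension at most $2p$. Their span is a $\GL(L)$-module whose weights have all entries at least $-1$, so it is $\Sc_{(3,2^{p-1})}L \otimes \det L^*$. Transposing gives the dual module. This proves (b).

The $R$-modules $M_p$ and $M_{p-1}$ are Cohen--Macaulay, of projective dimensions $r(n-p)-1$ and $(r+1)(n-p+1)-1$. The codimension and the projective dimension of $\cO$ now follow from Theorem~\ref{thm:seq}. So does the non-normal locus, which is the support of $M_p/\cO$.

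Finally, the terms (c) and (e) of Theorem~\ref{thm:res} lie in rows at most $(r+1)(p-1)+2$, which is at most $rp$ because $r \ge p+1$. The other terms also lie in rows at most $rp$. The term (d) with $J = \{1, \dots, r-1\}$ and $a = p$ lies in row $rp$.
\end{proof}

\begin{example}
For $p = 1$ and $n = d = 3$, we get the cone over the isomorphic projection of $\mathbf{P}^2 \times \mathbf{P}^2$ to $\mathbf{P}^7$. Its ideal is generated by cubics and has a linear resolution with Betti numbers $20, 55, 71, 56, 28, 8, 1$.

For $p = 2$ and $n = d = 5$, we get the $5 \times 5$ matrices with an eigenspace of dimension at least $3$. This variety has codimension $8$ and its ideal is minimally generated by $350$ quartics. Its coordinate ring has projective dimension $14$ and regularity $6$.
\end{example}

\end{document}
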